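\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\es}[2]{\begin{equation}\label{#1}\begin{split}#2\end{split}\end{equation}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}_0}
\newcommand{\curl}{\nabla\times}

\begin{document}

\title{The optimal coupling to axion dark matter beyond the magnetoquasistatic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lumped-element searches for axion dark matter are designed in the magnetoquasistatic (MQS) approximation. Simulations of specific pickups show that self-resonances weaken the signal and interrupt the tuning range well before the axion Compton wavelength reaches the size of the apparatus. We determine the largest form factor available to any passive, nonmagnetic detector, for an arbitrary shield, static magnetic field, and frequency $\omega$. The answer is a minimum over one angle function whose gradient is bounded by $\omega$. We prove that no arrangement of conductors, dispersive media, lumped elements, and transmission lines exceeds this value, and that idealized arrangements come arbitrarily close to it. The optimum never exceeds its MQS value and never decreases with frequency. For a benchmark toroid whose standard pickup self-resonates near 25 MHz, a graded dielectric retains at least 81\% of the best MQS coupling up to 150 MHz without inductive tuning. At equal quality factor and noise, no readout of separated poles can scan this range more than 1.51 times faster. For a cylinder of radius $R$ in a uniform axial field, the optimal form factor is exactly $(\omega R)^2/8$ for $\omega R\le 2$, and it is $1-0.628/(\omega R)-0.156/(\omega R)^2+\mathcal O[(\omega R)^{-3}]$ at high frequency.
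\end{abstract}
\maketitle

The quantum chromodynamics axion would explain the smallness of the neutron electric dipole moment~\cite{PQ} and could make up the dark matter (DM)~\cite{DM}. In a static magnetic field $\B$, axion DM of mass $m_a$ and density $\rho_{\rm DM}$ acts as a current ${\bf J}_{\rm eff}=g_{a\gamma\gamma}\sqrt{2\rho_{\rm DM}}\cos(m_at)\,\B$. Cavities are used to detect this current when the Compton wavelength is comparable to the size $L$ of the magnet~\cite{Sikivie}. For $m_aL\ll1$ one uses an inductive pickup with a tuning capacitor, modeled in the magnetoquasistatic (MQS) approximation~\cite{SST,ABRA}.

The passage between these regimes has been studied one design at a time. Benabou {\it et al.}~\cite{BFKSS} simulated toroidal and solenoidal pickups and found that the MQS description fails early. A shield removes the radiative loss, but above the first self-resonance the sensitivity falls below the MQS expectation and much of the range requires inductive tuning. Part of that range is recovered by reading out several poles at once. The DMRadio-m$^3$ design avoids unfavorable frequencies with six interchangeable pickups~\cite{m3}, and DMRadio-Core uses pickups of two sizes~\cite{Core}. Ref.~\cite{Price} optimizes the standard topologies in the MQS limit and then models a realistic toroid beyond it.

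Design-independent limits are known at the two ends. Lasenby's sum rule~\cite{Lasenby} bounds the mass-integrated signal power by the energy in $\B$, which amounts to a form factor $C\le1$. At low frequency the coupling is suppressed to $C\lesssim(m_aL)^2$~\cite{Chaudhuri,Lasenby}. These results do not determine how much of the degradation seen in simulations is unavoidable.

In this Letter we find the optimal form factor at every frequency, for any shield and magnet. We then evaluate it for the fiducial toroid of Ref.~\cite{BFKSS} and for a solenoid, and give simple media that reach or approach it. Our method uses the local conservation of reactive power, which underlies bounds on scattering by a prescribed material in photonics~\cite{Kuang,Chao}. Here the material is optimized as well, and the resulting bound is sharp. The Supplementary Material (SM) contains the proofs not given in the text. We set $\hbar=c=1$ and neglect axion gradients.

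\noindent
{\bf An exact bound past the MQS limit.---}
We consider a perfectly conducting shield that encloses a bounded region $\Omega$, and define $U=\int_\Omega B_0^2$. We write the signal field as ${\bf E}=-\dot\A$, with $\A$ normal to the walls. A detector has coordinates $X$, consisting of $\A$ and any internal variables, and Lagrangian
\es{eq:L}{
\tfrac12T(\dot X,\dot X)-\tfrac12W(X,X)+\int{\bf J}_{\rm eff}\cdot\A\,,
}
where
\es{eq:TW}{
T&=\int|\A|^2+\int T_{\bf x}+\sum_{\rm lines}\int d\ell\;\mathcal C\,\phi^2\,,\\
W&=\int|\curl\A|^2+\int W_{\bf x}+\sum_{\rm lines}\int d\ell\;\frac{\phi'^2}{\mathcal L}\,.
}
Here $T_{\bf x}$ and $W_{\bf x}$ are arbitrary nonnegative quadratic forms in the values of the coordinates at the point ${\bf x}$. The variable $\phi(\ell)$ is the flux along a thin transmission line in $\Omega$. Its capacitance and inductance per unit length obey $\mathcal{CL}\ge1$, so that waves on it do not outrun light. We also allow linear constraints among the coordinates at any one point, which describe conductors, junctions, and ideal transformers. This class contains every passive, reciprocal, local permittivity, and it excludes magnetic permeability (see the SM).

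A mode $X$ of frequency $\omega$ satisfies $W(X,Y)=\omega^2T(X,Y)$ for all configurations $Y$. Its form factor is
\es{eq:C}{
C=\frac{\left(\int\A\cdot\B\right)^2}{U\,T(X,X)}\,.
}
When weakly damped to quality factor $Q$, the mode absorbs the power $g_{a\gamma\gamma}^2\rho_{\rm DM}UCQ/m_a$ from a monochromatic axion on resonance. For a series circuit with inductance $L_p$ and effective volume $V_{\rm eff}$, one has $UC=\omega^2B_0^2V_{\rm eff}^2/L_p$. At fixed $Q$ and noise the scan rate is proportional to $C^2$~\cite{Chaudhuri,m3,Price}, so the reach in $g_{a\gamma\gamma}$ scales as $C^{-1/2}$.

We call a Lipschitz function $\psi({\bf x})$ \emph{admissible} if
\es{eq:adm}{
0\le\psi\le\pi/2\,,\qquad|\nabla\psi|\le\omega\,.
}
For such a function we define the nonnegative form
\es{eq:q}{
q_\psi[\A]=\int\bigg[&\frac{|\curl(\A\cos\psi)|^2}{\omega^2}\\
&+\sin^2\!\psi\left(|\A|^2-\frac{|\nabla\psi\times\A|^2}{\omega^2}\right)\bigg]
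}
and the number $\Gamma_\psi=\sup_\A\big(2\int\A\cdot\B-q_\psi[\A]\big)$. Equivalently, $\Gamma_\psi$ is the smallest constant for which $(\int\A\cdot\B)^2\le\Gamma_\psi\,q_\psi[\A]$ holds for all $\A$. Our main result is that the supremum of $C$, over all detectors and all their modes of frequency $\omega$, is
\es{eq:main}{
\boxed{\;C_{\rm max}(\omega)=\frac1U\,\min_{\psi\ {\rm admissible}}\Gamma_\psi\;}
}
The right side depends only on $\Omega$, $\B$, and $\omega$. Any trial $\psi$ gives an upper limit on all detectors, and any trial detector gives a lower limit.

To prove the upper bound, let $w=\cos^2\psi$, and let $wX$ be obtained by multiplying each coordinate by the value of $w$ at its position. This is an allowed configuration because the constraints are local. The mode equation with $Y=wX$ gives
\es{eq:virial}{
T(X,X)=T\big(X,(1-w)X\big)+\omega^{-2}W(X,wX)\,.
}
On the right, the local terms contribute $(1-w)T_{\bf x}+wW_{\bf x}/\omega^2\ge0$. A line contributes, per unit length,
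\es{eq:line}{
\frac{[(\phi\cos\psi)']^2}{\omega^2\mathcal L}+\phi^2\sin^2\!\psi\left(\mathcal C-\frac{\psi'^2}{\omega^2\mathcal L}\right)\ge0\,.
}
The field contributes
\es{eq:q2}{
\int\Big[(1-w)|\A|^2+\omega^{-2}(\curl\A)\cdot\curl(w\A)\Big]=q_\psi[\A]\,,
}
as one checks by expanding the curls. These rearrangements are versions of the localization identity used in Agmon estimates~\cite{Agmon}. It follows that $T(X,X)\ge q_\psi[\A]$, and hence $C\le\Gamma_\psi/U$.

The converse is proved in the SM. There we show that any smooth field profile can be made into a mode by a network of capacitors, inductors, ideal transformers, and tapered lines. The least value of $T$ needed to do so is $\max_\psi q_\psi[\A]$, and a minimax theorem then gives~\eqref{eq:main}. The gradient constraint has a simple origin: a network that moves reactive power over a distance must store energy in transit.

The known limits correspond to constant $\psi$. The choice $\psi=\pi/2$ gives $C\le1$. The choice $\psi=0$ gives
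\es{eq:MQS}{
C\le C_{\rm MQS}(\omega)\equiv\frac{\omega^2}{U}\sum_k\frac{b_k^2}{\lambda_k}\,,
}
where $\lambda_k>0$ are the squared mode frequencies of the \emph{empty} shield and $b_k$ are the overlaps of its normalized modes with $\B$. The sum is twice the magnetic energy that a static current density $\B$ produces in the shield. Thus the best MQS coupling is a ceiling at all frequencies, including those near a self-resonance.

We also show in the SM that $C_{\rm max}(\omega)$ is nondecreasing and tends to one, while $C_{\rm max}(\omega)/\omega^2$ is nonincreasing. The optimum therefore has none of the dips found for individual pickups. Finally, the bound extends to broadened or clustered resonances. In any one configuration, the modes with $|\omega_n^2/\omega^2-1|\le\epsilon$ obey
\es{eq:band}{
\sum_nC_n\le(1+\epsilon)\,C_{\rm max}(\omega)\,.
}

\noindent
{\bf Optimal detectors past the MQS limit.---}
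We first consider an axisymmetric toroid, $\B=B_0(r,z)\hat{\bm\varphi}$ with $B_0\ge0$, inside a coaxial cylindrical shield. Let $\omega_1$ be the frequency of the TE$_{011}$ mode of the empty shield. For $\omega<\omega_1$ we solve
\es{eq:design}{
\curl\curl\A-\omega^2\A=\omega^2\B
}
and fill the magnet volume with a dielectric of permittivity
\es{eq:eps}{
\varepsilon=1+B_0/A_\varphi\ge1\,.
}
This replaces the sheath and its single capacitor by a capacitance distributed along the field lines, as is familiar from radio-frequency coils for magnetic resonance~\cite{Hayes}. The polarization current then has the same shape as ${\bf J}_{\rm eff}$. We prove in the SM that $\A$ is a mode of the loaded shield, with
\es{eq:toroid}{
1-\left(\frac{\omega^2}{2\omega_1^2-\omega^2}\right)^2\le\frac{C}{C_{\rm MQS}}\le\frac{C_{\rm max}}{C_{\rm MQS}}\le1\,.
}
The unavoidable correction to the MQS coupling is therefore at most of \emph{fourth} order in $\omega/\omega_1$.

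The fiducial toroid of Ref.~\cite{BFKSS} sits in a shield of radius $1.5$ m and height $1$ m, for which $\omega_1/2\pi=193$ MHz. That work estimates the first self-resonance of the sheath at 25 MHz and places the naive MQS limit at 150 MHz. For the same magnet and shield, the lower bound in~\eqref{eq:toroid} is $0.9999$ at 25 MHz, $0.976$ at 100 MHz, and $0.813$ at 150 MHz. Every frequency in this range is reached with capacitive loading alone. At equal $Q$ and noise, the reach in $g_{a\gamma\gamma}$ stays within 11\% of the MQS extrapolation for the best possible pickup in that shield.

A multipole readout cannot do much better. The modes of any one configuration share a single budget,
\es{eq:sum}{
\sum_n\frac{C_n}{C_{\rm MQS}(\omega_n)}\le1\,.
}
Suppose that the poles are separated by more than their sensitivity bandwidths, and compare strategies with the same $Q$ and noise at each frequency. Let $t_0$ be the time that one pole with $C=C_{\rm MQS}$ would need to scan a given mass range. Equation~\eqref{eq:sum} implies that every multipole strategy needs at least $t_0$. Below 150 MHz, the single pole of~\eqref{eq:eps} needs at most $1.51\,t_0$.

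We next consider a closed cylinder of radius $R$ and any height, filled with a uniform axial field, and write $x=\omega R$. Here $C_{\rm MQS}=x^2/8$. For $x\le2$ the permittivity
\es{eq:epscyl}{
\varepsilon(r)=\frac{4}{\omega^2(R^2-r^2)}
}
is at least one, and it supports the mode $A_z=R^2-r^2$, which saturates~\eqref{eq:MQS}. Therefore
\es{eq:low}{
C_{\rm max}=x^2/8\qquad(x\le2)\,.
}
The MQS value is \emph{exact} up to 83\% of the empty-cavity frequency, $x=2.405$. For comparison, a long coaxial pickup with radius ratio $\xi$ reaches the fraction $(1-\xi^2)^2/\ln(1/\xi)<0.82$ of this value in the MQS limit~\cite{Price}, and a uniform dielectric~\cite{Chakrabarty} reaches $0.957$.

At higher frequency we need a nonconstant $\psi$. Let $y_0\approx2.1392$ be the root of $y=\sin y\,(2-\cos y)$ between $\pi/2$ and $\pi$, and set
\es{eq:const}{
\delta&=y_0-\tan(y_0/2)\approx0.3139\,,\\
\kappa&=1-y_0\cot y_0-y_0^2/2\approx0.0782\,.
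}
We prove in the SM that
\es{eq:high}{
C_{\rm max}=1-\frac{2\delta}{x}-\frac{2\kappa}{x^2}+\frac{\eta(x)}{x^2(x-y_0)}\qquad(x\ge3)\,,
}
with $-0.89\le\eta(x)\le\delta$. For example, $0.934<C_{\rm max}<0.937$ at $x=10$. The sum-rule value $C=1$ is thus out of reach at any finite frequency.

The lower bound in~\eqref{eq:high} comes from a plasma core~\cite{Lawson} bounded by an inductive sheet, with a nearly empty gap of width $y_0/\omega$ between the sheet and the wall. A quarter-wave gap is the known way to flatten the field in such a resonator~\cite{Uniform}, and it gives $2\delta=3\pi/2-4\approx0.712$. The wider gap lets the field overshoot its core value and lowers the coefficient to $0.628$, which no three-dimensional structure can improve. For $x>2$ we do not have a closed form for $C_{\rm max}$, but explicit media reach at least 84\% of it at every frequency.

\noindent
{\bf Discussion.---}
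Equation~\eqref{eq:main} fixes the best coupling to axion DM that a given magnet and shield allow, across the lumped-element, cavity, and plasma regimes. It shows that the early loss of signal found in Ref.~\cite{BFKSS} is a property of the pickup. With distributed capacitance, the MQS coupling survives until the frequency approaches the first coupled resonance of the empty shield.

Our results concern the coupling, and all sensitivity comparisons are made at fixed $Q$ and noise. We have not computed the material losses of the designs, which may favor a smaller $C$ in practice. Nor have we addressed how to tune a graded medium or avoid crossings with uncoupled modes. The proof of sharpness for a general geometry uses ideal transformers and lines of negligible cross section, although the upper bound and the toroidal and solenoidal designs do not rely on them. Magnetically permeable materials, active elements, and oscillating background fields lie outside our assumptions. A linear detector that exceeds $C_{\rm max}$ would need some such ingredient.

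\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplementary Material for The optimal coupling to axion dark matter beyond the magnetoquasistatic approximation}
\end{center}
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Here we specify the detector model and prove the remaining statements of the main Letter.

\section{The Detector Model}

We take $\Omega$ to be a bounded Lipschitz domain, and $\B$ to be the curl of a square-integrable vector potential, with $0<U<\infty$. The fields $\A$ are those of finite $\int(|\A|^2+|\curl\A|^2)$ with vanishing tangential part on the wall. Smooth fields of compact support in $\Omega$ are dense among them. Curl-free fields of this kind have no overlap with $\B$, which is why no zero modes appear in~\eqref{eq:MQS}. Detector configurations are required to have finite $T$ and $W$. The local terms in~\eqref{eq:TW} may be concentrated on surfaces or points, and the sum over lines may be an integral over a bundle of lines.

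To see that dispersive media are included, take an internal coordinate $\zeta({\bf x})$, a unit vector ${\bf e}$, and
\es{eq:lorentz}{
T_{\bf x}=\zeta^2\,,\qquad W_{\bf x}=(\omega_p\,{\bf e}\cdot\A-\omega_0\zeta)^2\,.
}
Eliminating $\zeta$ gives the susceptibility $\omega_p^2\,{\bf e}\,{\bf e}^T/(\omega_0^2-\omega^2)$. The case $\omega_0=0$ is a plasma or a superconductor. A nondispersive dielectric has $T_{\bf x}=\A\cdot(\varepsilon-1)\A$. By the Kramers--Kronig relations, every passive, reciprocal, local permittivity is a positive superposition of these terms. A perfect conductor is the constraint that $\A$ vanish in a volume, or that its tangential part vanish on a surface. Physical capacitors, coils, and cables are built from such conductors and media, and their idealized versions are the local terms and lines in~\eqref{eq:TW}.

\section{Sharpness of the Bound}

We write $q_w$ for the form~\eqref{eq:q2}, which is affine in $w=\cos^2\psi$. The angle $\psi$ is admissible if and only if $w$ is Lipschitz and
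\es{eq:wadm}{
0\le w\le1\,,\qquad|\nabla w|\le2\omega\sqrt{w(1-w)}\,.
}
One direction is the chain rule. For the other, apply the chain rule to $\epsilon+(1-2\epsilon)w$, which also obeys~\eqref{eq:wadm}, and let $\epsilon\to0$. The set $K$ of such $w$ is convex because $\sqrt{w(1-w)}$ is concave. It is compact under uniform convergence by the Arzel\`a--Ascoli theorem.

For smooth $\A$ of compact support, define
\es{eq:P}{
{\bf P}=\omega^{-2}\curl\curl\A-\A\,,\qquad\sigma_A=\A\cdot{\bf P}\,.
}
Here ${\bf P}$ is the polarization needed to sustain $\A$, and $\sigma_A$ measures the reactive power that the matter must take up. Integration by parts gives
\es{eq:q3}{
q_w[\A]=\int|\A|^2+\int w\,\sigma_A\,.
}

Sion's theorem~\cite{Sion} allows us to exchange a minimum over a compact convex set with a supremum over a convex set, provided that the function is continuous and convex in the first variable and continuous and concave in the second. The function $2\int\A\cdot\B-q_w[\A]$ is affine and continuous in $w\in K$ by~\eqref{eq:q3}. It is continuous in $\A$, and concave because $q_w\ge0$. Thus, with $N[\A]=\max_{w\in K}q_w[\A]$,
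\es{eq:minimax}{
\min_\psi\Gamma_\psi=\sup_\A\Big(2\int\A\cdot\B-N[\A]\Big)=\sup_\A\frac{(\int\A\cdot\B)^2}{N[\A]}\,.
}
The suprema run over smooth fields of compact support, and the last step optimizes the normalization of $\A$. It remains to realize each such $\A$ as a mode with $T(X,X)\le N[\A]+\epsilon$.

\emph{Networks.} Introduce a node flux $\theta({\bf x})$ at each point of $\Omega$, and connect capacitors, inductors, and lines to these nodes. We say that such a network \emph{draws the load} $\sigma\in L^1(\Omega)$ if it has a configuration $X$ with $\theta_X\equiv1$ for which
\es{eq:load}{
(\omega^2T_{\rm net}-W_{\rm net})(X,Y)=\omega^2\int\sigma\,\theta_Y\qquad\text{for all }Y\,.
}
Let $\tau(\sigma)$ be the infimum of $T_{\rm net}(X,X)$ over these networks. Connecting networks in parallel adds their loads and energies, and scaling all admittances scales both. Hence $\tau$ is sublinear. We use three elements.

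\begin{enumerate}
\item Capacitors, $T_{\bf x}=\rho\,\theta^2$ with $\rho({\bf x})\ge0$, draw the load $\rho$ and have $T_{\rm net}=\int\rho$.
\item Inductors, $W_{\bf x}=\omega^2\rho\,\theta^2$, draw the load $-\rho$ and have $T_{\rm net}=0$.
\item A tapered line runs straight from ${\bf x}_1$ to ${\bf x}_2$. Choose angles $0<\alpha_1<\alpha_2<\pi/2$ with $\alpha_2-\alpha_1=\omega|{\bf x}_2-{\bf x}_1|$, and set $\alpha(\ell)=\alpha_1+\omega\ell$ and $\mathcal C=1/\mathcal L=\cot^2\alpha$. Attach the ends through transformers, $\phi({\bf x}_i)=\theta({\bf x}_i)\sec\alpha_i$.
\end{enumerate}

On the tapered line, $\phi=\sec\alpha$ has $\phi'/\mathcal L=\omega/\sin\alpha$ and solves $(\phi'/\mathcal L)'+\omega^2\mathcal C\phi=0$. The left side of~\eqref{eq:load} is then the boundary term $-[\phi'\phi_Y/\mathcal L]$. The loads at the two ends and the energy are
\es{eq:taper}{
\sigma_1=\frac1{\omega\sin\alpha_1\cos\alpha_1}\,,\qquad\sigma_2=-\frac1{\omega\sin\alpha_2\cos\alpha_2}\,,\qquad T_{\rm net}=\frac{\cot\alpha_1-\cot\alpha_2}{\omega}=\sigma_1\cos^2\alpha_1+\sigma_2\cos^2\alpha_2\,.
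}
A bundle of parallel translates of this line spreads the two loads uniformly over small balls about ${\bf x}_1$ and ${\bf x}_2$.

\emph{The least energy.} We argue by duality, as in the Kantorovich--Rubinstein theorem of optimal transport. The first two elements show that $0\le\tau(\sigma)\le\int\max(\sigma,0)$. By the Hahn--Banach theorem there is a linear functional that is bounded above by $\tau$ and equals $\tau$ at $\sigma_A$. It is continuous on $L^1$, so it has the form $\int w\sigma$ with $w$ bounded:
\es{eq:HB}{
\int w\,\sigma\le\tau(\sigma)\quad\text{for all }\sigma\,,\qquad\int w\,\sigma_A=\tau(\sigma_A)\,.
}
Capacitors imply $w\le1$ and inductors imply $w\ge0$, so we may write $w=\cos^2\psi$ with $0\le\psi\le\pi/2$.

Let ${\bf x}_1$ and ${\bf x}_2$ be Lebesgue points of $w$ in a ball contained in $\Omega$. Applying~\eqref{eq:HB} to a shrinking bundle gives
\es{eq:HB2}{
\sigma_1\big[w({\bf x}_1)-\cos^2\alpha_1\big]+\sigma_2\big[w({\bf x}_2)-\cos^2\alpha_2\big]\le0\,.
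}
Suppose that $\psi({\bf x}_2)-\psi({\bf x}_1)>\omega|{\bf x}_2-{\bf x}_1|$. We could then choose $\psi({\bf x}_1)<\alpha_1<\alpha_2<\psi({\bf x}_2)$, which makes both terms in~\eqref{eq:HB2} positive. This is a contradiction, so $\psi$ agrees almost everywhere with an admissible function. By~\eqref{eq:q3},
\es{eq:tau}{
\int|\A|^2+\tau(\sigma_A)=q_w[\A]\le N[\A]\,.
}

\emph{The detector.} Take a network that draws $\sigma_A$ with $T_{\rm net}\le\tau(\sigma_A)+\epsilon$. Couple it to the field by imposing on all configurations the local constraint
\es{eq:tap}{
{\bf P}({\bf x})\cdot\A_Y({\bf x})=\sigma_A({\bf x})\,\theta_Y({\bf x})\,.
}
The configuration $X$ with field $\A$ and $\theta\equiv1$ satisfies this constraint. For any $Y$, the field part of $(W-\omega^2T)(X,Y)$ is $\omega^2\int{\bf P}\cdot\A_Y=\omega^2\int\sigma_A\theta_Y$. The network part cancels it by~\eqref{eq:load}. Thus $X$ is a mode of frequency $\omega$, and $T(X,X)\le N[\A]+\epsilon$ by~\eqref{eq:tau}. Together with~\eqref{eq:minimax}, this proves~\eqref{eq:main}.

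\section{Dependence on Frequency}

Let $\omega<\omega'$ and $\beta=\omega^2/\omega'^2$. If $w$ obeys~\eqref{eq:wadm} at $\omega'$, then $\beta w$ obeys it at $\omega$. Equation~\eqref{eq:q2} gives $q^{(\omega)}_{\beta w}\ge q^{(\omega')}_w$, so $C_{\rm max}(\omega)\le C_{\rm max}(\omega')$. If instead $w$ is admissible at $\omega$, then it is admissible at $\omega'$, and $q^{(\omega')}_w\ge\beta q^{(\omega)}_w$. Hence $\beta\,C_{\rm max}(\omega')\le C_{\rm max}(\omega)$.

For fixed smooth $\A$, Eq.~\eqref{eq:q3} gives $N[\A]\le\int|\A|^2+\omega^{-2}\int|\A|\,|\curl\curl\A|$. Letting $\omega\to\infty$ in~\eqref{eq:minimax}, and then letting $\A$ approach $\B$ in $L^2$, shows that $C_{\rm max}\to1$.

\section{Impact of Losses, Multiple Poles, and Nonreciprocity}

Let $X_n$ be modes with $T(X_m,X_n)=\delta_{mn}$, and write $o_n=\int\A_n\cdot\B$, so that $UC_n=o_n^2$. The positivity argument below~\eqref{eq:virial} shows that, for \emph{every} configuration $X$,
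\es{eq:calQ}{
\mathcal Q_w[X]\equiv T\big(X,(1-w)X\big)+\omega^{-2}W(X,wX)\ge q_w[\A]\,.
}

\emph{Broadened resonances.} Take $X=\sum o_nX_n$, summed over the band $|\omega_n^2/\omega^2-1|\le\epsilon$, and set $X'=\sum(\omega_n^2/\omega^2-1)\,o_nX_n$. Then $\mathcal Q_w[X]=T(X,X)+T(X',wX)$. We have $T(X',X')\le\epsilon^2T(X,X)$ and $T(wX,wX)\le T(X,X)$, so the Cauchy--Schwarz inequality gives $\mathcal Q_w[X]\le(1+\epsilon)\sum o_n^2$. The overlap of $X$ with $\B$ is $\sum o_n^2$. Therefore $(\sum o_n^2)^2\le\Gamma_\psi(1+\epsilon)\sum o_n^2$, which is~\eqref{eq:band}.

Dissipation is described by a continuum of the oscillators~\eqref{eq:lorentz}. The same argument applies with the sum replaced by a spectral integral. The absorbed power integrated over the axion masses in the band is $\frac\pi2g_{a\gamma\gamma}^2\rho_{\rm DM}U\sum C_n$, so~\eqref{eq:band} bounds this quantity for lossy detectors too.

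\emph{Multiple poles.} Take $X=\sum(o_n/\omega_n^2)X_n$ over any finite set of modes with $\omega_n>0$. Both $W(X,X)$ and the overlap equal $S=\sum o_n^2/\omega_n^2$. Since $W(X,X)\ge\int|\curl\A|^2$, we find $S^2\le S\sum_kb_k^2/\lambda_k$, which is~\eqref{eq:sum}.

Write $r_n=C_n/C_{\rm MQS}(\omega_n)$. In a time $dt$, an isolated pole accumulates the mass-integrated test statistic that a pole with $C=C_{\rm MQS}$ would accumulate in the time $r_n^2\,dt$. Test statistics from different tunings add, and $\sum r_n^2\le(\sum r_n)^2\le1$. No such strategy can therefore finish in less than $t_0$. We make no claim about scan rates for overlapping poles, whose readout matching is treated in Ref.~\cite{Chaudhuri}.

\emph{Nonreciprocal media.} A Hall-type response adds a local antisymmetric form $G$ to the mode equation. A mode $X_1+iX_2$ then obeys
\es{eq:gyro}{
(W-\omega^2T)(X_1,Y)=\omega G(X_2,Y)\,,\qquad(W-\omega^2T)(X_2,Y)=-\omega G(X_1,Y)\,.
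}
The denominator $T(X,X)$ in~\eqref{eq:C} is replaced by the normalized mode energy $\mathcal N=\frac12\sum_j(T+W/\omega^2)(X_j,X_j)$. Take $Y=(w-\frac12)X_1$ in the first equation and $Y=(w-\frac12)X_2$ in the second. The two right sides are equal by locality and antisymmetry, which gives $\mathcal N=\mathcal Q_w[X_1]+\mathcal Q_{1-w}[X_2]$. The weight $1-w$ is also admissible, so $\mathcal N\ge q_w[\A_1]$. Choosing the phase of the mode so that $X_2$ has no overlap with $\B$, we again find $C\le C_{\rm max}$.

\section{Sensitivity with a Toroidal Geometry}

For $\A=A_\varphi(r,z)\hat{\bm\varphi}$, Eq.~\eqref{eq:design} becomes $(-\nabla^2+r^{-2}-\omega^2)A_\varphi=\omega^2B_0$, with $A_\varphi=0$ on the walls. In a shield of radius $R$ and height $H$, the lowest eigenvalue of $-\nabla^2+r^{-2}$ is $\omega_1^2=(3.8317/R)^2+(\pi/H)^2$. For $\omega<\omega_1$ the operator is positive definite, and testing the equation against the negative part of $A_\varphi$ shows that $A_\varphi\ge0$. The strong maximum principle then gives $A_\varphi>0$ away from the axis and walls. Thus~\eqref{eq:eps} is well defined, and $\curl\curl\A=\omega^2\varepsilon\A$.

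Expand $\A$ in the axisymmetric, azimuthal modes of the empty shield, which are the only ones with $b_k\ne0$. With $z_k=\lambda_k/(\lambda_k-\omega^2)$,
\es{eq:tor1}{
\int\A\cdot\B=\omega^2\sum_k\frac{b_k^2}{\lambda_k}z_k\,,\qquad T=\omega^{-2}\int|\curl\A|^2=\omega^2\sum_k\frac{b_k^2}{\lambda_k}z_k^2\,.
}
Hence $C/C_{\rm MQS}=\langle z\rangle^2/\langle z^2\rangle$, where the averages have weights $b_k^2/\lambda_k$. Each $z_k$ lies between $1$ and $z_*=\omega_1^2/(\omega_1^2-\omega^2)$. Averaging $(z-1)(z_*-z)\ge0$ gives Kantorovich's inequality,
\es{eq:tor2}{
\langle z^2\rangle\le(1+z_*)\langle z\rangle-z_*\le\frac{(1+z_*)^2}{4z_*}\langle z\rangle^2\,,
}
which is the first inequality in~\eqref{eq:toroid}. For $R=1.5$ m and $H=1$ m we have $\omega_1=4.049$ m$^{-1}$. At 150 MHz, $\omega^2/\omega_1^2=0.6028$ and the lower bound is $0.8138$, whose inverse square is below $1.51$.

\section{Sensitivity with a Solenoidal Geometry}

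We set $B_0=\omega=1$, so that $R=x$ and $U=\pi R^2H$. The bounds below apply to all three-dimensional detectors in the cylinder.

\emph{Low frequency.} Since $\hat{\bf z}=\curl(r\hat{\bm\varphi}/2)$, integration by parts and the Cauchy--Schwarz inequality give $(\int A_z)^2\le(UR^2/8)\int|\curl\A|^2$. Equality holds for $A_z=R^2-r^2$, so $C_{\rm MQS}=x^2/8$. This field obeys $\curl\curl\A=4\hat{\bf z}=\varepsilon\A$ with $\varepsilon$ given by~\eqref{eq:epscyl}. Its energy $T=\int\varepsilon|\A|^2=\int|\curl\A|^2$ is finite, although $\varepsilon$ grows without bound at the wall. This proves~\eqref{eq:low}.

\emph{The boundary layer.} Let $y=R-r$, and let primes denote $d/dy$. The function $\sin y\,(2-\cos y)-y$ has derivative $2\cos y\,(1-\cos y)<0$ on $(\pi/2,\pi)$ and changes sign there, so $y_0$ is unique. With $s=\sin y_0\approx0.84277$, we define for $0\le y\le y_0$
\es{eq:uw}{
u=\frac{\sin y}{s}\,,\qquad w=s^2+1-y\cot y-2s\tan\frac y2\,,
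}
and we set $u=1$ and $w=0$ for $y>y_0$. Differentiating and using the equation for $y_0$, we find
\es{eq:ode}{
(u^2w')'=2u(u-1)\,,\qquad w(y_0)=w'(y_0)=w''(y_0)=0\,,\qquad w(0)=w'(0)^2=s^2\,,\qquad w''(0)=\tfrac23\,.
}

We need several integrals over $[0,y_0]$. Equation~\eqref{eq:ode} gives $\int u(u-1)=0$, and two integrations by parts give $\int wuu'=\int y\,u(u-1)$. The combination $w(u^2+u'^2)+w'uu'-(u-1)^2$ has zero derivative by~\eqref{eq:ode} and vanishes at $y_0$. Integrating it, with $\int w'uu'=\int w(u^2-u'^2)$, gives $2\int wu^2=\int(u-1)^2$. Together with elementary integration, these identities yield
\es{eq:ints}{
\int(u-1)^2=-\int(u-1)=2\int wu^2=\delta\,,\qquad\int y\,(u-1)=\kappa\,.
}

\emph{The weight is admissible.} The partial-fraction expansions of the cotangent and tangent give
\es{eq:w3}{
\frac{w'''}{6}=\sum_{n\ge1}\left[\frac{n\pi-4se_n}{(n\pi-y)^4}-\frac{n\pi+4se_n}{(n\pi+y)^4}\right],
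}
where $e_n=1$ for odd $n$ and $e_n=0$ for even $n$. Since $4s>\pi$, H\"older's inequality bounds the $n=1$ term above by
\es{eq:n1}{
-\frac{\big[(4s-\pi)^{1/5}+(4s+\pi)^{1/5}\big]^5}{(2\pi)^4}<-0.032\,.
}
The remaining terms sum to at most
\es{eq:n2}{
\frac{2\pi}{(2\pi-y_0)^4}+\left(\frac{3\pi}{3\pi-y_0}\right)^4\sum_{n\ge3}\frac1{(n\pi)^3}<0.022+0.007\,.
}
Hence $w'''<0$ on $[0,y_0]$. By~\eqref{eq:ode}, $w''$ decreases from $2/3$ to $0$, while $w'\le0$ and $0\le w\le s^2$.

The function $w-w'^2$ vanishes at both ends of the interval. Its derivative $w'(1-2w'')$ is first positive and then negative, so $w'^2\le w$. Finally $s^2<3/4$, so $w'^2\le4w(1-w)$, which is~\eqref{eq:wadm}.

\emph{Upper bound.} Let $R>y_0$, and write an arbitrary field as $\A=u\hat{\bf z}+{\bf Z}$. Let $\bar Z(y)$ be the average of $Z_z$ over $\varphi$ and $z$. The boundary conditions give $\bar Z=0$ at $y=0$ and $Z_r=0$ on the end caps. Consequently the average of $(\curl{\bf Z})_\varphi$ is $\bar Z'$, and the same holds after multiplying ${\bf Z}$ by a function of $y$. In what follows we divide all volume integrals by $2\pi H$.

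The terms without ${\bf Z}$ follow from~\eqref{eq:q2} and~\eqref{eq:ints}:
\es{eq:up0}{
2\int ur\,dy-q_w[u\hat{\bf z}]=\frac{R^2}2-\int r(u-1)^2dy-\int wuu'\,dy=\frac{R^2}2-R\delta-\kappa\,.
}
For the cross term, let $h=wu'+w'u/2=\sqrt w\,(\sqrt w\,u)'$, which is continuous and vanishes for $y\ge y_0$. The symmetric bilinear form associated with $q_w$ is
\es{eq:up1}{
q_w(u\hat{\bf z},{\bf Z})=\int r\Big[(1-w)u\bar Z+h\bar Z'+\tfrac12w'u'\bar Z\Big]dy=\int r\bar Z\,dy+\int h\bar Z\,dy\,.
}
Here we integrated by parts and used $(1-w)u-h'+w'u'/2=1$, which is equivalent to the differential equation in~\eqref{eq:ode}. The first term on the right cancels against the overlap of ${\bf Z}$ with $\B$.

Keeping only the averaged $\varphi$ component of the curl in~\eqref{eq:q} gives $q_w[{\bf Z}]\ge\int r[(\sqrt w\bar Z)']^2dy$. The terms containing ${\bf Z}$ are therefore bounded by
\es{eq:up2}{
-2\int h\bar Z\,dy-q_w[{\bf Z}]\le\int\Big\{2\sqrt w\,u\,(\sqrt w\bar Z)'-r\big[(\sqrt w\bar Z)'\big]^2\Big\}dy\le\int\frac{wu^2}{r}\,dy\le\frac{\delta}{2(R-y_0)}\,.
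}
Adding~\eqref{eq:up0} and~\eqref{eq:up2} and dividing by $R^2/2$ gives~\eqref{eq:high} with $\eta\le\delta$.

\emph{Lower bound.} Let $a=R-y_0$. Consider the axial field $A_z=v(r)$, with $v=1$ for $r<a$ and $v=\sqrt{a/r}\,u$ for $a<r<R$. It solves $-\nabla^2v+\omega_p^2v=v$ for the plasma profile
\es{eq:plasma}{
\omega_p^2(r)=\Theta(a-r)+\frac{\Theta(r-a)}{4r^2}+\left(|\cot y_0|-\frac1{2a}\right)\delta_{\rm D}(r-a)\,,
}
where $\Theta$ is the step function and $\delta_{\rm D}$ is the Dirac delta. Since $|\cot y_0|\approx0.6387$, this profile is nonnegative for $x\ge3$.

A plasma contributes only to $W$, so $T=\int v^2$ and
\es{eq:lo1}{
C\ge\frac1U\int(2v-v^2)\,d^3x=1-\frac2{R^2}\int_0^{y_0}\big(\sqrt a\,u-\sqrt r\big)^2dy\,.
}
The integrand equals $a(u-1)^2-(u-1)(y_0-y)+u(\sqrt r-\sqrt a)^2$. By~\eqref{eq:ints}, the first two terms integrate to $R\delta+\kappa$. The integral of the third is at most
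\es{eq:lo2}{
\frac1{4a}\int_0^{y_0}u\,(y_0-y)^2dy=\frac{y_0^2-2+2\cos y_0}{4as}<\frac{0.445}{a}\,.
}
This gives $\eta\ge-0.89$ and completes the proof of~\eqref{eq:high}.

\emph{Intermediate frequencies.} Let $j\approx2.405$ be the first zero of $J_0$, so that the empty cylinder has $C=4/j^2\approx0.692$ at $x=j$. For $x\le j$, a uniform dielectric with $\varepsilon=j^2/x^2$ gives $C=(32/j^4)\,C_{\rm MQS}\approx0.957\,C_{\rm MQS}$. For $j\le x\le3.2$, a uniform plasma gives $C=4/j^2$, while monotonicity and~\eqref{eq:high} give $C_{\rm max}\le C_{\rm max}(3.2)<0.818$. For $x\ge3.2$, the design~\eqref{eq:plasma} has $C>0.706$ and $C_{\rm max}-C<0.111$. In each range $C>0.84\,C_{\rm max}$.

\end{document}
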